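# Counting the facets of a hyperbolic Coxeter polyhedron by packing half-balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belolipetsky and Kapovich proved that the number of facets of an arithmetic Coxeter polyhedron in $\mathbb H^n$ is at most its volume times a computable constant, which depends on $n$ and on the degree of the field of definition. We give a short proof by linear algebra. It applies to all Coxeter polyhedra of finite volume, and its constant depends only on $n$. The key fact is that for $n\ge3$ every facet contains a point at a definite distance from all the other walls.

## 1. Introduction

Let $n\ge2$, and let $\Gamma<\operatorname{Isom}(\mathbb H^n)$ be a lattice generated by finitely many reflections. Its fundamental chamber $P$ is a *Coxeter polyhedron* of finite volume. Let $N$ be the number of facets of $P$. The hyperplanes containing the facets are the *walls* of $P$. The reflections in the walls are Coxeter generators of $\Gamma$, and $N$ is the number denoted $\operatorname{rank}_C(\Gamma)$ in [BK].

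### Previous results

Belolipetsky and Kapovich [BK, Theorem 3.1] proved that if $\Gamma$ is arithmetic with field of definition $k$, then
$$N\le C(n,\deg k)\operatorname{Vol}(P)$$
with a computable constant. They used this to give a termination condition for Vinberg's algorithm. Their proof counts the vertices of $P$, and it uses:

- the Margulis lemma;
- Vinberg's theorem that arithmetic reflection groups are of the simplest type;
- the relation between translation lengths and Salem numbers [ERT], together with Dobrowolski's bound for the Mahler measure [D];
- a bound for the orders of finite subgroups of arithmetic lattices [ABSW];
- Hersonsky's estimates for cusp neighbourhoods [H], and the structure of vertex links.

They note that their method would not give a linear bound independent of $k$, even assuming Lehmer's conjecture.

For $n=3$, Atkinson [A] gave combinatorial volume bounds for non-obtuse polyhedra. For general lattices, linear bounds in the covolume are due to Gelander [G] for the minimal number of generators, and to Samet [S, Theorem 1.3] for the number of conjugacy classes of isotropy subgroups.

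Samet's theorem bounds the number of finite vertices of $P$. Combined with the cusp count in [BK], it gives $N\le C\operatorname{Vol}(P)$ with an unspecified constant depending only on $n$, so we do not claim the mere existence of such a constant as new. That route is longer than the one in [BK]: it rests on the Margulis lemma and an induction over singular submanifolds.

### What is new

Let $\mathcal G_n$ be the finite set of invertible symmetric $(n+1)\times(n+1)$ matrices with diagonal entries $1$ and all other entries in $\{-\cos(\pi/m): m=2,\dots,6\}$. Put $b=(0,1,\dots,1)^T$ and define
$$M_n=\max\Bigl(125,\ \max_{G\in\mathcal G_n}|b^TG^{-1}b|\Bigr),\qquad r_n=\operatorname{arsinh}\bigl(M_n^{-1/2}\bigr).$$
These numbers are computable. Write $v_n(r)$ for the volume of a ball of radius $r$ in $\mathbb H^n$.

**Theorem 1.** *Every finite-volume Coxeter polyhedron $P\subset\mathbb H^n$, arithmetic or not, satisfies*
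$$N\le C_n\operatorname{Vol}(P),\qquad\text{where}\quad C_2=\frac{126}{\pi}\quad\text{and}\quad C_n=\frac{2}{v_n(r_n/2)}\ \text{ for } n\ge3.$$

This contains [BK, Theorem 3.1]. For $n\ge3$ it follows at once from the next statement.

**Theorem 2.** *If $n\ge3$, every facet of $P$ contains a point at distance at least $r_n$ from each of the other walls.*

Our contribution is Theorem 2 and the resulting elementary, effective proof of Theorem 1. The proof uses none of the results listed above. It does not look at vertices when $n\ge3$, and it treats compact and non-compact polyhedra together. Section 4, which is not needed for either theorem, shows that $r_n$ can be replaced by $1/56$ for all $n\ge3$.

Two ingredients have precedents. Finding a thick point by moving so as to increase small displacements goes back to Kazhdan and Margulis [KM], and Samet [S, §3] uses this idea on fixed submanifolds. Formula (4) below is a variant of the Gram matrix formula for the inradius of a simplex; see [J].

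## 2. Notation

Let $\mathbb H^n$ be one sheet of the hyperboloid $(x,x)=-1$ in $\mathbb R^{n,1}$. Denote the facets of $P$ by $F_i$, the walls by $H_i$, and the inward unit normals by $e_i$. Then
$$P=\{x\in\mathbb H^n:(x,e_i)\ge0\text{ for all }i\},\qquad (x,e_i)=\sinh d(x,H_i)\quad\text{for }x\in P.$$

For $i\ne j$ put $c_{ij}=-(e_i,e_j)$. We use the Coxeter condition only through the standard fact [V] that
$$c_{ij}=\cos(\pi/m)\ \text{ for an integer } m\ge2,\qquad\text{or}\qquad c_{ij}\ge1. \tag{1}$$
Indeed, if $H_i$ and $H_j$ meet, their reflections generate a finite dihedral group. The polyhedron $P$ lies in one chamber of that group, and this chamber is bounded by $H_i$ and $H_j$. If they do not meet, $P$ lies between them and $c_{ij}\ge1$.

In particular, **each $c_{ij}$ is either $0$ or at least $1/2$.**

For $x\in\mathbb H^n$, the tangent space $x^\perp$ is positive definite. It contains $u+(u,x)x$ for every $u\in\mathbb R^{n,1}$. Taking the square of this vector gives
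$$(u,u)+(u,x)^2\ge0. \tag{2}$$

## 3. Proofs

### Proof of Theorem 2

Fix a facet $F_0$, and for $y\in F_0$ put
$$f(y)=\min_{j\ne0}d(y,H_j).$$
This function is continuous, and it is positive on the relative interior of $F_0$. An open ball $B(y,\rho)$ with $0<\rho\le f(y)$ meets no wall other than $H_0$. Hence
$$B(y,\rho)\cap P\ \text{ is a half-ball, of volume } \tfrac12v_n(\rho). \tag{3}$$

For each $\rho>0$ the closed set $\{f\ge\rho\}$ is bounded, since otherwise $P$ would contain infinitely many disjoint half-balls of radius $\rho$. So $f$ attains its maximum at some point $x\in F_0$. Put
$$s=\sinh f(x)>0,\qquad J=\{j:(x,e_j)=s\},\qquad I=J\cup\{0\}.$$
Thus $J$ is nonempty, $(x,e_0)=0$, and $(x,e_j)>s$ for $j\notin I$. We must show that $s^{-2}\le M_n$.

**Claim.** *If $w\in\mathbb R^{n,1}$ satisfies $(w,e_0)=0$, $(w,x)\ge0$, and $(w,e_j)\ge0$ for all $j\in J$, then $w=0$.*

*Proof.* Suppose $w\ne0$, and put $v=w+(w,x)x$. Then $v$ is orthogonal to $x$ and to $e_0$, and
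$$(v,e_j)\ge(w,x)s\ge0\qquad(j\in J).$$
Also $v\neq0$: either $(w,x)=0$ and $v=w$, or $(v,e_j)>0$ for $j\in J$.

Rescale $v$ to unit length. The geodesic $x_t=x\cosh t+v\sinh t$ lies in $H_0$, and for $t>0$,
$$(x_t,e_j)\ge s\cosh t>s\qquad(j\in J).$$
For small $t$ we also have $(x_t,e_j)>s$ for all $j\notin I$. Then $x_t\in F_0$ and $f(x_t)>f(x)$, a contradiction. $\square$

If $w$ is orthogonal to every $e_i$ with $i\in I$, the Claim applies to $w$ or to $-w$, so $w=0$. Therefore **the vectors $e_i$, $i\in I$, span $\mathbb R^{n,1}$.** By (1), one of the following two cases holds.

**Case A: $c_{ij}\in\{\cos(\pi/m):m=2,\dots,6\}$ for all distinct $i,j\in I$.**

Extend $e_0$ to a basis $e_0,e_1,\dots,e_n$ chosen among the $e_i$ with $i\in I$. Its Gram matrix $G$ lies in $\mathcal G_n$. Writing $x=\sum\xi_ie_i$, we have $G\xi=sb$. Hence
$$-1=(x,x)=\xi^TG\xi=s^2\,b^TG^{-1}b, \tag{4}$$
and so $s^{-2}\le M_n$.

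**Case B: $c_{ij}\ge\cos(\pi/7)>9/10$ for some distinct $i,j\in I$.**

We first show that some $e_k$ with $k\in I\setminus\{i,j\}$ is not orthogonal to the plane $U=\operatorname{span}(e_i,e_j)$. Suppose otherwise. Then there is an orthogonal decomposition
$$\mathbb R^{n,1}=U\oplus W,\qquad W=\operatorname{span}\{e_k:k\in I\setminus\{i,j\}\}.$$
One of the two summands, say $E$, is positive definite. Let $w$ be the orthogonal projection of $x$ to $E$. Then $(w,x)=(w,w)\ge0$. For $l\in I$, the product $(w,e_l)$ equals $(x,e_l)$ if $e_l\in E$, and is $0$ otherwise. So $w=0$ by the Claim.

However, $\dim U=2$ and $\dim W=n-1\ge2$. Thus $E$ contains at least two of the normals indexed by $I$, and hence some $e_l$ with $l\in J$. This gives $(w,e_l)=s>0$, a contradiction.

So such an index $k$ exists, and $c_{ik}+c_{jk}\ge1/2$ by (1). The vector $u=2e_i+2e_j+e_k$ satisfies
$$(u,u)=9-8c_{ij}-4(c_{ik}+c_{jk})\le9-\tfrac{36}{5}-2=-\tfrac15,\qquad 0\le(u,x)\le5s.$$
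Now (2) gives $25s^2\ge1/5$, that is, $s^{-2}\le125\le M_n$. $\blacksquare$

### Proof of Theorem 1

Let $n\ge3$. Choose a point $x_i$ on each facet $F_i$ as in Theorem 2. For $i\ne j$ we have $d(x_i,x_j)\ge d(x_i,H_j)\ge r_n$. So the open balls $B(x_i,r_n/2)$ are disjoint, and (3) gives
$$N\cdot\tfrac12v_n(r_n/2)\le\operatorname{Vol}(P).$$

Let $n=2$. The angles of $P$ are $\pi/m_1,\dots,\pi/m_N$ with $m_i\in\{2,3,\dots,\infty\}$, and its area is
$$\operatorname{Vol}(P)=\pi\Bigl(N-2-\sum_i\frac1{m_i}\Bigr)>0.$$

- If $N\ge5$, the area is at least $\pi(N-4)/2\ge\pi N/10$.
- If $N=4$, some $m_i$ is at least $3$, so the area is at least $\pi/6$.
- If $N=3$, the area is at least $\pi/42$, because the largest value of $\sum 1/m_i$ below $1$ is $\frac12+\frac13+\frac17$.

In each case $N\le(126/\pi)\operatorname{Vol}(P)$. $\blacksquare$

**Remarks.**

1. Dimension two has to be treated separately. Right-angled pentagons can have an arbitrarily short side, so no positive radius works in Theorem 2 for $n=2$.

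2. The termination condition for Vinberg's algorithm follows as in [BK, §4]. By [ABSW, §6], maximal arithmetic reflection groups in $\mathbb H^n$ have covolume at most a computable number $V(n)$. By Theorem 1, their polyhedra have at most $C_nV(n)$ facets. This bound is independent of the field, without the additional arithmetic estimates of [BK, Remark 3.4].

## 4. A radius independent of the dimension

The finite maximum in Case A can be replaced by a numerical estimate, at the cost of one citation.

The *adjacency matrix* of a Coxeter diagram with labels $m_{ij}$ has zero diagonal and off-diagonal entries $2\cos(\pi/m_{ij})$. We use the following result of McMullen [M, §6, in particular Theorem 6.6 and Table 5].

> If the adjacency matrix of a Coxeter diagram has spectral radius greater than $2$, then by deleting nodes and lowering labels one can reach one of 38 minimal hyperbolic diagrams. Each of these has at most $10$ nodes, and has spectral radius at least $\alpha=\lambda^{1/2}+\lambda^{-1/2}=2.00659\ldots$, where $\lambda=1.17628\ldots$ is Lehmer's number.

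**Proposition 3.** *Theorem 2 holds with $1/56$ in place of $r_n$. Consequently, for $n\ge3$,*
$$N\le\frac{2\cdot112^{\,n}}{\omega_n}\operatorname{Vol}(P),$$
*where $\omega_n$ is the volume of the Euclidean unit $n$-ball.*

*Proof.* In Case A the matrix $G$ has a negative eigenvalue. So the adjacency matrix $2(\mathrm{Id}-G)$ has spectral radius greater than $2$.

The largest eigenvalue of a nonnegative symmetric matrix equals its spectral radius and is monotone in the entries. By McMullen's result, $G$ therefore has a principal submatrix of order at most $10$ with an eigenvalue at most $1-\alpha/2<-0.0032$.

Let $(a_i)$ be a corresponding eigenvector with $\sum a_i^2=1$, and put $u=\sum a_ie_i$. Then $(u,u)<-0.0032$, while $(u,x)^2\le10s^2$ by the Cauchy–Schwarz inequality. By (2), $s^{-2}<3125$.

In Case B we already have $s^{-2}\le125$. So in both cases $s>3125^{-1/2}>\sinh(1/56)$. The bound on $N$ follows by the same packing argument, since $v_n(r)\ge\omega_nr^n$. $\blacksquare$

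**The radius $1/56$ cannot be raised to $1/48$.** Consider the finite-volume Coxeter simplex $E_{10}$ in $\mathbb H^9$. Its diagram is a path $0,1,\dots,8$ with a further node $9$ joined to node $6$, and every edge has label $3$.

Apply the proof of Theorem 2 to the facet $F_0$. The normals indexed by $I$ span $\mathbb R^{9,1}$, so $I$ consists of all ten nodes, and (4) applies. The vector
$$z=(30,60,91,123,156,190,225,149,74,112)^T$$
satisfies $2Gz=-b$. Hence $s^{-2}=2\,b^Tz=2360>48^2$, and every point of $F_0$ is at distance less than $1/48$ from another wall.
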